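\documentclass[aps,prd,eqsecnum,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Linear Response, a Sharp Species Bound,\\ and the Stability of Flat
Space for Arbitrary Matter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The linear response of flat spacetime in semi-classical gravity is analyzed for
arbitrary unitary matter, free or interacting, in $n\ge4$ dimensions and with
local gravitational terms containing any finite number $2p+2$ of derivatives.
The dispersion functions are shown to factor into a positive spectral integral
and a polynomial whose zeros are exactly the growing modes and the ghosts. This
determines the number of such modes and gives a sum rule relating their
positions to Newton's constant. For every choice of the higher derivative
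couplings there is a growing mode or a ghost with $|k^2|\le X_p$, where
$8\pi G_N\int \dd s\,s^{-2}\rho_T(s)\,[X_p/(s+X_p)]^{p+1}=1$ and $\rho_T$ is the
spin two spectral function of the energy-momentum tensor. This bound is
attained. Conversely, neither occurs below an explicit scale set by the matter
content and the low energy couplings. For $n=4$ and fourth order equations,
necessary and sufficient conditions are obtained for the absence of growing
modes at all scales.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

In the semi-classical theory of gravity a classical metric responds to the
expectation value of the energy-momentum tensor of quantum matter. The theory
arises at leading order when the number $N$ of matter fields is
large~\cite{tomboulis,hartle-horowitz}, and it underlies most of what is known
about back-reaction in cosmology and in black hole physics. It is not expected
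to hold at arbitrarily short distances. One would like to know at what distance
it fails, and how that distance depends on the matter which is present.

Anderson, Molina-Par\'{\i}s and Mottola~\cite{amm} proposed that this question be
decided by linear response. By their criterion a semi-classical solution can be
trusted only if its gauge invariant linearized perturbations stay bounded. They
applied it to flat space with a free scalar field of arbitrary mass and
curvature coupling in four dimensions, and found no new modes with
$G_N|k^2|\ll1$. Their argument combines spectral positivity for real spacelike
$k$ with an estimate of the size of the explicit one-loop response function. It
does not say how many new modes there are or where they begin. Nor is the
estimate available for interacting matter, whose response function is unknown
and can be arbitrarily large near a bound state or a narrow resonance.

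In this paper we answer these questions for arbitrary unitary matter, in any
dimension $n\ge4$, and for all values of the local gravitational couplings.

Instabilities of flat space were found for massless fields by
Horowitz~\cite{horowitz} and by Hartle and Horowitz~\cite{hartle-horowitz}, and
were studied further in Refs.~\cite{randjbar,jordan,suen}. Prescriptions for
discarding them were discussed by Simon~\cite{simon} and by Flanagan and
Wald~\cite{flanagan-wald}. Hu, Roura and Verdaguer~\cite{hrv} extended the
stability criterion to fluctuations induced by the matter.

The most complete description of the modes is that of Ghosh, Kiritsis, Nitti and
Nourry~\cite{gknn}, who treated a general four dimensional conformal field
theory on maximally symmetric backgrounds. In flat space they found two spin two
tachyons, which merge and become complex as the Weyl squared coupling is varied.
They left non-conformal matter for future work. Ishibashi, Maeda and
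Okamura~\cite{imo} examined modes of real $k^2$ for holographic conformal matter
in three, four and five dimensions. Meda and Pinamonti~\cite{meda} proved decay
of perturbations in a scalar model of the semi-classical equations. More
recently Galanda {\it et al.}~\cite{galanda} formulated the linearized problem
for a free massive scalar field as a forced problem with retarded boundary
conditions, and reported an instability at a rate far below the Planck scale. We
return to this last result in the Discussion.

A related line of work holds that with many species the theory fails at
$G_NN|k^2|^{n/2-1}\sim1$~\cite{species}. One indication is that the matter
correction to the graviton propagator is of order unity there~\cite{han,aad}.
Caron-Huot and Li~\cite{chl} argued that the resummed propagator is pathological
well above this scale, but noted that it was unclear whether a sharp bound could
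be extracted from that fact. They derived bounds from dispersion relations for
graviton scattering instead. The difficulty is that the poles of the propagator
depend on higher derivative couplings which the matter theory does not fix.

We show that these couplings can be eliminated. The growing modes and ghosts
obey a sum rule, eq.~(\ref{eq:sum}), which contains only Newton's constant and
the spectral function of the matter. It gives the best possible upper bound,
eq.~(\ref{eq:bound}), on the scale at which the first of them appears. We also
prove that there are none at low scales, with no assumption on the smoothness or
boundedness of the spectral functions. This extends the conclusion of
Ref.~\cite{amm} to interacting matter and to complex $k^2$.

The method has antecedents which should be named. The factorization we use is a
version, adapted to a spectrum on the half line, of the factorization of
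generalized Nevanlinna functions~\cite{dlls}, and our definition of a ghost is
that of a zero of non-positive type in the theory of Kre\u{\i}n and
Langer~\cite{krein-langer}. We give a direct proof. With no such zeros present,
the sum rule reduces to the gravitational analog of an inequality of Lehmann,
Symanzik and Zimmermann~\cite{lsz}. Complex poles of gauge field propagators have
been counted with the argument principle by Hayashi and Kondo~\cite{hayashi}.

The paper is arranged as follows. In Section~\ref{sec:2} the general form of the
linear response equation about flat space is derived. In Section~\ref{sec:3} the
growing modes and ghosts are counted and the sum rule is obtained. In
Section~\ref{sec:4} the lower and upper bounds are derived, and the four
dimensional case is classified. Section~\ref{sec:5} discusses the results and
their limitations. Appendix~\ref{app:A} contains the proof of the factorization.
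Appendix~\ref{app:B} relates the modes to the late time behavior of retarded
solutions.

\section{Semi-Classical Gravity and Linear Response in Flat Space}
\label{sec:2}

We use the signature $(-,+,\dots,+)$ and set $\hbar=1$ and $\kappa=8\pi G_N$. The
semi-classical equations are
\begin{equation}
\frac1\kappa\left(G_{ab}+\Lambda g_{ab}\right)+H_{ab}
=\langle T_{ab}\rangle_R+\tau_{ab}\;,
\label{eq:sc}
\end{equation}
where $H_{ab}$ is the variation of local invariants of second or higher order in
the curvature, and $\tau_{ab}$ is a small conserved source which excites the
perturbation. We choose $\Lambda$ so that flat space, with the matter in its
Poincar\'e invariant vacuum, is a solution when $\tau_{ab}=0$, and write
$g_{ab}=\eta_{ab}+h_{ab}$.

In momentum space let $z\equiv k^2=-(k^0)^2+|\vec k|^2$ and
$\theta_{ab}=\eta_{ab}-k_ak_b/z$. The projectors onto gauge invariant scalar and
tensor perturbations are
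\begin{equation}
P^{(S)\,cd}_{ab}=\frac{\theta_{ab}\theta^{cd}}{n-1}\;,\qquad
P^{(T)\,cd}_{ab}=\frac12\left(\theta_a^c\theta_b^d+\theta_a^d\theta_b^c\right)
-P^{(S)\,cd}_{ab}\;,
\end{equation}
and the linearized Einstein tensor is
$\delta G=\frac z2[P^{(T)}-(n-2)P^{(S)}]h$.

We make two assumptions. The first is that the commutator has the
K\"all\'en-Lehmann representation of a unitary theory~\cite{boulware,amm},
\begin{equation}
\langle[T_{ab}(x),T^{cd}(0)]\rangle=\int\frac{\dd^nk}{(2\pi)^{n-1}}\,
e^{ik\cdot x}\,{\rm sgn}(k^0)\sum_{i=T,S}\rho_i(-k^2)\,P^{(i)\,cd}_{ab}\;,
\qquad\rho_i\ge0\;.
\label{eq:KL}
\end{equation}
It is convenient to work with the dimensionless measures
\begin{equation}
\dd\mu_T=\kappa\,\frac{\rho_T(s)}{s^2}\,\dd s\;,\qquad
\dd\mu_S=\frac{\kappa}{n-2}\,\frac{\rho_S(s)}{s^2}\,\dd s\;.
\label{eq:mu}
\end{equation}
These may be any positive measures on $0<s<\infty$, with $\mu_T\ne0$, such that
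\begin{equation}
\int\frac{\dd\mu_i(s)}{(s+w)^{p+1}}<\infty
\label{eq:growth}
\end{equation}
for some integer $p\ge1$. Here $w>0$ is an arbitrary subtraction point. Stable
particles and continua extending down to $s=0$ are allowed. A delta function at
$s=0$ is not, since it would describe a massless dilaton which alters gravity at
long distances. We write $\rho_i\asymp s^{n/2}$ if $\rho_i/s^{n/2}$ is bounded
above and away from zero at large $s$. This is the behavior of $\rho_T$ for
matter with an ultraviolet fixed point, and the least $p$ allowed is then
$\lfloor n/2\rfloor-1$.

The second assumption is that of linear response,
\begin{equation}
\delta\langle T_{ab}(x)\rangle=\frac i2\int\dd^nx'\,\theta(t-t')\,
\langle[T_{ab}(x),T^{cd}(x')]\rangle\,h_{cd}(x')+\mbox{contact terms}\;,
\label{eq:kubo}
\end{equation}
with the complete linearized equation Lorentz covariant, conserved and gauge
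invariant. The contact terms are supported at $x=x'$. Together with $H_{ab}$ they
are allowed to contain up to $2p+2$ derivatives. We may take $p$ larger than
(\ref{eq:growth}) requires, so any finite number of higher derivative terms is
covered.

These assumptions fix the form of the equation. Define
\begin{equation}
I_i(z)=\int\frac{\dd\mu_i(s)}{s+z}\left(\frac{w-z}{s+w}\right)^p\;,
\label{eq:I}
\end{equation}
which is analytic off the half line $z\le0$. The tensors $z^2P^{(i)}$ are
conserved polynomials in $k$. Hence, with $k^0\to k^0+i0$, the kernel
$z^2[I_TP^{(T)}+(n-2)I_SP^{(S)}]/2\kappa$ is conserved and retarded, and it has
the discontinuity prescribed by (\ref{eq:KL}). It therefore agrees with the
kernel of (\ref{eq:kubo}) for $x\ne x'$. Everything else in the linearized
equation is a covariant, conserved and gauge invariant polynomial in $k$. For
$n\ge4$ such a polynomial has the form $A(z)P^{(T)}+B(z)P^{(S)}$. Up to constant
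factors, the coefficients of $\delta_a^c\delta_b^d$, $\eta_{ab}\eta^{cd}$,
$\delta_a^ck_bk^d$, $\eta_{ab}k^ck^d$ and $k_ak_bk^ck^d$ in this expression are
\begin{equation}
A\;,\qquad B-A\;,\qquad \frac Az\;,\qquad\frac{B-A}{z}\;,\qquad
\frac{(n-2)A+B}{z^2}\;.
\end{equation}
All five must be polynomials. Thus $A$ and $B$ are polynomials with
\begin{equation}
A(0)=B(0)=0\;,\qquad B'(0)=-(n-2)A'(0)\;.
\label{eq:ward}
\end{equation}
There is no mass term in either sector, and the term linear in $z$ is a multiple
of $\delta G_{ab}$. Its coefficient defines the renormalized $\kappa$, which we
take to be positive. The linear response equation is therefore
\begin{equation}
z\left[d_T(z)\,P^{(T)}-(n-2)\,d_S(z)\,P^{(S)}\right]h=2\kappa\,\tau\;,
\label{eq:lr}
\end{equation}
with the dispersion functions
\begin{equation}
d_T(z)=1+z\,a_T(z)-z\,I_T(z)\;,\qquad d_S(z)=1+z\,a_S(z)+z\,I_S(z)\;.
\label{eq:d}
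\end{equation}
The $a_i$ are real polynomials of degree at most $p-1$, whose coefficients are
the higher derivative couplings. A change of $w$ is absorbed in them. By
dominated convergence,
\begin{equation}
d_i(x)\to1\quad(x\to0^+)\;,\qquad I_i(x)=o(x^p)\quad(x\to+\infty)\;.
\label{eq:limits}
\end{equation}
If the spectrum has a gap we may set $w=0$. For $n=4$ and $p=1$ we then recover
the dispersion formulae of Ref.~\cite{amm}, with the constants $a_T$ and $a_S$
proportional to the two fourth order couplings.

\section{Growing Modes, Ghosts and the Sum Rule}
\label{sec:3}

Up to a gauge transformation, the retarded solution of (\ref{eq:lr}) is
\begin{equation}
h_{ab}=2\kappa\left[D_T\left(\tau_{ab}-\frac{\eta_{ab}\,\tau^c_c}{n-1}\right)
-D_S\,\frac{\eta_{ab}\,\tau^c_c}{(n-1)(n-2)}\right]\;,\qquad
D_i(z)=\frac1{z\,d_i(z)}\;.
\label{eq:sol}
\end{equation}
The two poles at $z=0$ combine to give the response of classical general
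relativity. New modes are zeros of $d_T$ or $d_S$.

A zero $z_j$ off the half line $z\le0$ gives solutions proportional to
$e^{\lambda t+i\vec k\cdot\vec x}$ with $\lambda^2=z_j-|\vec k|^2$. At $\vec k=0$
we may choose $\re\lambda>0$. We call such a zero a {\it growing mode}, and a
{\it tachyon} if $z_j$ is real and positive.

A zero on the negative axis may be an ordinary massive particle or a ghost. Put
\begin{equation}
\Phi_T=d_T\;,\qquad\Phi_S=d_S/z\;.
\end{equation}
We call the point $z=-s_g<0$ a {\it ghost} if
\begin{equation}
\lim_{y\to0^+}\frac{\Phi_i(-s_g+iy)}{iy}\quad
\mbox{exists, is finite, and is}\ \ge0\;.
\label{eq:ghost}
\end{equation}
At an isolated simple zero this says that the propagator of that sector, $D_T$
or $-D_S$, has a negative residue. The definition also covers multiple zeros and
zeros at a threshold. Growing modes and ghosts together will be called
{\it abnormal}.

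It is shown in Appendix~\ref{app:B} that growing modes decide the stability
criterion. If there is one, some smooth source of compact support produces a
linearized curvature which grows exponentially. If there is none, and the ghosts
are isolated simple zeros, the curvature produced by every such source is bounded
and tends to zero at late times.

The abnormal zeros can be separated from the rest of the spectrum exactly. The
following is proved in Appendix~\ref{app:A}. {\it For $i=T,S$,
\begin{equation}
\Phi_i(z)=Q_i(z)\,W_i(z)\;,\qquad
Q_i(z)=\prod_{j=1}^{K_i}\left(1-\frac z{z_j}\right)\;,\qquad
W_i(z)=W_i^\infty+\int_{[0,\infty)}\frac{\dd\nu_i(s)}{s+z}\;,
\label{eq:fact}
\end{equation}
where $Q_i$ is a real polynomial with $Q_i(-s)\ge0$ for $s\ge0$, the constant
$W_i^\infty$ and the measure $\nu_i$ are non-negative, and
\begin{equation}
K_T\le p+1\;,\qquad K_S\le p\;,\qquad
s\,\dd\mu_T=Q_T(-s)\,\dd\nu_T\;,\qquad
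\delta(s)\,\dd s+\dd\mu_S=Q_S(-s)\,\dd\nu_S\;.
\label{eq:meas}
\end{equation}
The $z_j$ are precisely the abnormal zeros of the sector. A growing mode appears
with its multiplicity. A ghost appears an even number of times, twice if it is an
isolated simple zero.}

Since $Q_i(-s)$ vanishes at least quadratically at a ghost, (\ref{eq:meas}) shows
that $\dd\mu_i/(s-s_g)^2$ is integrable near $s_g$. In particular a ghost cannot
lie inside a continuum whose density is continuous and positive.

Now let $z\to0^+$ in the tensor sector. By (\ref{eq:limits}),
$W_T^\infty+\int\dd\nu_T/s=1$. Away from the zeros of $Q_T(-s)$ we have
$\dd\nu_T/s=\dd\mu_T/Q_T(-s)$, and $\mu_T$ gives no weight to those zeros.
Dropping the remaining non-negative terms we obtain the sum rule
\begin{equation}
\int\dd s\,\frac{\rho_T(s)}{s^2}\,\prod_{j=1}^{K_T}\frac{z_j}{s+z_j}\;\le\;
\frac1{8\pi G_N}\;.
\label{eq:sum}
\end{equation}
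The terms dropped are $W_T^\infty$ and the weights of $\nu_T/s$ at the ghosts. If
$K_T=p+1$ then $W_T^\infty=0$, because $d_T(x)=o(x^{p+1})$. Hence
{\it (\ref{eq:sum}) is an equality when there are $p+1$ growing tensor modes.}
The couplings $a_T$ do not appear in it. Its left side resembles the formulae for
an induced Newton constant~\cite{adler}, with the abnormal modes acting as
regulators.

The sum rule is the only restriction on a set of $p+1$ growing modes. Let $Q$ be
any real polynomial of degree $p+1$ with $Q(0)=1$, with $Q(-s)>0$ for $s\ge0$,
and with $\int\dd\mu_T/Q(-s)=1$. Set
\begin{equation}
W(z)=\int\frac{s\,\dd\mu_T}{Q(-s)\,(s+z)}
=1-z\int\frac{\dd\mu_T}{Q(-s)\,(s+z)}\;.
\label{eq:Wconv}
\end{equation}
Then $QW=1+za-zI_T$, where
\begin{equation}
a(z)=\frac{Q(z)-1}z+\int\frac{\dd\mu_T}{s+z}
\left[\left(\frac{w-z}{s+w}\right)^p-\frac{Q(z)}{Q(-s)}\right]\;.
\label{eq:aconv}
\end{equation}
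The bracket vanishes at $z=-s$, so $a$ is a polynomial of degree at most $p$. Both
$(QW-1)/x$ and $I_T$ are $o(x^p)$ as $x\to+\infty$, so its degree is in fact at
most $p-1$. Thus $a$ is an admissible choice of couplings, and for that choice
the abnormal tensor modes are the $p+1$ zeros of $Q$.

We can also count the modes. Eq.~(\ref{eq:sum}) implies that
$\int\dd\mu_T/(s+w)^{K_T}$ converges. Convergence of the integral defining $W_S$
implies that $\int\dd\mu_S/(s+w)^{K_S+1}$ converges. So whenever
$\int\dd\mu_i/(s+w)^p$ diverges, $K_i$ has the largest value allowed by
(\ref{eq:meas}). Let us specialize to $p=\lfloor n/2\rfloor-1$, which means that
only terms with at most $n$ derivatives are kept. Then, for all values of the
couplings,
\begin{equation}
K_T=\lfloor n/2\rfloor\quad\mbox{if }\rho_T\asymp s^{n/2}\;,\qquad
K_S=\lfloor n/2\rfloor-1\quad\mbox{if }\rho_S\asymp s^{n/2}\;.
\label{eq:count}
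\end{equation}

Complex zeros and ghosts come in pairs, so a sector with odd $K_i$ contains a
tachyon. When $\rho_T\asymp s^{n/2}$, there is consequently a spin two tachyon for
$n=6,7,10,11,\dots$, whatever the masses and couplings. If also
$\rho_S\asymp s^{n/2}$, there is a tachyon in one of the two sectors in every
dimension. If $\rho_T$ is continuous and positive for all $s>0$, all
$\lfloor n/2\rfloor$ tensor modes are growing. For instance, in the five
dimensional parameter range where Ref.~\cite{imo} finds no tachyon in flat space,
there is a growing pair with complex $k^2$.

\section{Stability of Flat Spacetime}
\label{sec:4}

We first show that there are no abnormal modes at low scales. Choose $X>0$ and
separate the states with $s\le X$ by writing
\begin{equation}
\frac{d_i(z)}z=\frac1z+g_i(z)\mp\int_{(0,X]}\frac{\dd\mu_i(s)}{s+z}\;,
\label{eq:split}
\end{equation}
with the upper sign for $i=T$. The function $g_i$ is analytic for $|z|<X$ and
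real on the real axis. It is the sum of the derivative expansion of the effective
theory at the scale $X$. Define
\begin{equation}
\mu_X=\int_{(0,X]}\dd\mu_T\;,\qquad
\epsilon_X=X\max_{i=T,S}\ \max_{|z|\le X/2}|g_i(z)|\;.
\end{equation}
Both tend to zero as $X\to0$. For $\epsilon_X$ this holds because lowering the
scale from $X_0$ to $X$ changes $Xg_i$ by at most
$2\int_{(X,X_0]}(X/s)\,\dd\mu_i$, which vanishes in the limit.

Suppose that $\mu_X\le2/5$ and $\epsilon_X\le1$, and let $|z|\le X/4$. Cauchy's
estimate gives $|g_i'|\le4/X^2$ in this disk, so that
\begin{equation}
|z\,g_i(z)|\le\frac14\;,\qquad
|z|^2\left|\frac{\im g_i(z)}{\im z}\right|\le\frac14\;.
\label{eq:cauchy}
\end{equation}
For real positive $z$ it follows that $d_S\ge3/4$ and $d_T\ge3/4-2/5$, and there
is no tachyon. For non-real $z$ the imaginary part of (\ref{eq:split}) is
\begin{equation}
|z|^2\,\frac{\im(d_i/z)}{\im z}=-1+|z|^2\,\frac{\im g_i}{\im z}
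\pm|z|^2\int_{(0,X]}\frac{\dd\mu_i}{|s+z|^2}\;.
\label{eq:impart}
\end{equation}
In the scalar sector the right side is at most $-3/4$, which excludes both
complex zeros and ghosts. In the tensor sector the left side vanishes at a
complex zero, and by (\ref{eq:ghost}) it has a non-positive limit at a ghost. In
either case the last term of (\ref{eq:impart}) is at most $5/4$, in the limit for
a ghost. The Schwarz inequality then gives
\begin{equation}
\left|z\int_{(0,X]}\frac{\dd\mu_T}{s+z}\right|\le
\left(\frac54\,\mu_X\right)^{1/2}\le\frac1{\sqrt2}\;.
\end{equation}
Hence $|d_T|\ge3/4-1/\sqrt2>0$ at the supposed zero, which is a contradiction.

We conclude that {\it if $\mu_X\le2/5$ and $\epsilon_X\le1$, flat space has no
growing mode and no ghost with $|k^2|\le X/4$.} Only the total weight of the
light states enters. Bound states and resonances may make the response function
large, and may produce additional ordinary poles, but they cannot produce
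abnormal ones.

As an illustration let $n=4$, $p=1$ and $w=X$, and suppose that the densities of
$\mu_T$ and $\mu_S$ do not exceed a constant $\gamma$. Then
\begin{equation}
g_i=a_i\pm\int_{(0,X]}\frac{\dd\mu_i}{s+X}
\pm(z-X)\int_{(X,\infty)}\frac{\dd\mu_i}{(s+X)(s+z)}\;.
\end{equation}
For $|z|\le X/2$ the last two terms are bounded by $\gamma\ln2$ and $\gamma\ln4$.
Taking $X=1/(3\gamma)$, we find that there is no abnormal mode with
$|k^2|\le1/(12\gamma)$, provided $|a_i|\le0.9\,\gamma$.

We turn to the opposite question, of how far the abnormal modes can be pushed by
adjusting the couplings. Define
\begin{equation}
J_p(x)=8\pi G_N\int\dd s\,\frac{\rho_T(s)}{s^2}\left(\frac x{s+x}\right)^{p+1}\;.
\label{eq:J}
\end{equation}
This function increases continuously and strictly from zero to $\int\dd\mu_T$.
Assume that $\int\dd\mu_T>1$. The integral is in fact infinite when
$\rho_T\asymp s^{n/2}$. Then there is a unique $X_p$ with $J_p(X_p)=1$, and
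(\ref{eq:sum}) cannot hold with $K_T=0$. Let $r$ be the least of the $|z_j|$ in
the tensor sector. Since $Q_T(-s)$ is non-negative,
\begin{equation}
Q_T(-s)=\prod_{j=1}^{K_T}\left|1+\frac s{z_j}\right|\le
\left(1+\frac sr\right)^{p+1}\;.
\label{eq:Qbound}
\end{equation}
The sum rule now gives $J_p(r)\le1$, that is,
\begin{equation}
\min_j|z_j|\le X_p\;,\qquad J_p(X_p)=1\;.
\label{eq:bound}
\end{equation}
Equality requires equality in (\ref{eq:Qbound}) for some $s>0$, and hence
$Q_T=(1-z/X_p)^{p+1}$. This polynomial satisfies the conditions stated above
eq.~(\ref{eq:Wconv}), so it is realized by the couplings (\ref{eq:aconv}).

We can now state the main result. {\it For any matter with $\int\dd\mu_T>1$ and
any local gravitational terms with at most $2p+2$ derivatives, flat space has a
spin two growing mode or ghost with $|k^2|\le X_p$. The bound is attained for
exactly one choice of the tensor couplings, at which $p+1$ tachyons coincide.}

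No count of species and no weak coupling is needed to define $X_p$. Additional
states increase $J_p$ and lower $X_p$, so a bound computed from a known part of
the spectrum remains valid whatever the rest may be. For conformal matter
$\rho_T=Cs^{n/2}$, the integral (\ref{eq:J}) is a beta function, and
\begin{equation}
X_p^{\,n/2-1}=\frac{p!}{8\pi G_NC\;\Gamma(n/2-1)\,\Gamma(p+2-n/2)}\;.
\end{equation}
In four dimensions $C=N_{\rm eff}/960\pi^2$, where
$N_{\rm eff}=N_0+3N_{1/2}+12N_1$ for $N_0$ real scalars, $N_{1/2}$ Weyl fermions
and $N_1$ gauge fields~\cite{han,aad}. Therefore
\begin{equation}
X_p=\frac p\gamma\;,\qquad\gamma=\frac{G_NN_{\rm eff}}{120\pi}\;.
\label{eq:X4}
\end{equation}
The bound on $|k^2|$ grows only linearly with the number of derivatives. For
$p=1$ it is twelve times the lower bound found above. The fields of the Standard
Model, treated as free and massless, give $N_{\rm eff}=283$ and
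$X_1^{1/2}\simeq1.15\,G_N^{-1/2}$.

The conformal case with $n=4$ and $p=1$ provides a check. There
$d_T=1+\gamma z\ln(z/M^2)$ for some $M$. At a zero $z=|z|e^{i\vartheta}$ with
$0<\vartheta<\pi$, the imaginary part of $d_T/z=0$ gives
$\gamma|z|=\sin\vartheta/\vartheta$. This is the sum rule for a complex pair. The
largest value, $|z|=1/\gamma$, is reached where the two tachyons of
Ref.~\cite{gknn} merge.

Infinitely many derivatives remove the abnormal modes only at the cost of
non-locality on the same scale. Suppose that $a_T$ is a real entire function of
exponential type at most $\ell^2$, so that $\ell$ measures the range of the
non-locality. It is shown in Appendix~\ref{app:A} that (\ref{eq:fact}) and the
inequality $\int\dd\mu_T/Q_T(-s)\le1$ still hold, with $Q_T$ entire and of type at
most $\ell^2$. If there are no abnormal zeros, Hadamard's theorem gives
$Q_T=e^{-bz}$ with $b$ real and $|b|\le\ell^2$. Hence {\it the absence of abnormal
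tensor modes requires}
\begin{equation}
8\pi G_N\int\dd s\,\frac{\rho_T(s)}{s^2}\,e^{-\ell^2s}\le1\;.
\label{eq:nonlocal}
\end{equation}
This too is sharp. When equality holds, the construction (\ref{eq:Wconv}),
(\ref{eq:aconv}) with $Q=e^{-\ell^2z}$ gives such an $a_T$ with no abnormal zeros.
For conformal matter in four dimensions (\ref{eq:nonlocal}) reads
$\ell^2\ge1/X_1$. Note also that $\int\dd\mu_T>1$ forces $b>0$, which is the sign
opposite to that used to soften the graviton propagator at spacelike momenta. The
appearance of complex poles when loop corrections are added to such softened
propagators was pointed out by Shapiro~\cite{shapiro}.

Finally we determine when there are no growing modes at any scale, for $n=4$ and
$p=1$. In the scalar sector $K_S\le1$, so the only possible abnormal mode is a
single tachyon. On the positive axis $\Phi_S$ decreases strictly from $+\infty$ to
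$a_S-\int\dd\mu_S/(s+w)$. There is thus no growing scalar mode if and only if
\begin{equation}
a_S\ge\int\frac{\dd\mu_S(s)}{s+w}\;.
\label{eq:condS}
\end{equation}
This cannot be satisfied if $\rho_S\asymp s^2$.

In the tensor sector suppose that $\rho_T\asymp s^2$, and that $\rho_T$ vanishes
up to a threshold $s_0\ge0$ and is continuous and positive above it. By
(\ref{eq:count}), $K_T=2$. There are either two growing modes and no ghost, or one
ghost and no growing mode. A ghost must have $s_g\le s_0$, so flat space is always
unstable if $s_0=0$. If $s_0>0$ we set $w=0$, and for $0<u<s_0$ we have
\begin{equation}
\frac{d_T(-u)}{-u}=a_T-F(u)\;,\qquad
F(u)=\frac1u+u\int\frac{\dd\mu_T}{s(s-u)}\;,\qquad
F'(u)=-\frac1{u^2}+\int\frac{\dd\mu_T}{(s-u)^2}\;.
\end{equation}
A ghost is a point where $F=a_T$ and $F'\le0$. This includes $u=s_0$, with
one-sided limits, because $\int\dd\mu_T/(s-s_0)^2$ is finite both at a threshold
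ghost and when $F'(s_0)\le0$. Now $F$ is strictly convex and tends to $+\infty$ as
$u\to0$. Hence there is no growing tensor mode if and only if
\begin{equation}
s_0>0\qquad\mbox{and}\qquad a_T\ge\inf_{0<u<s_0}F(u)\;.
\label{eq:condT}
\end{equation}
When the last inequality is strict the ghost is an isolated simple zero. If
(\ref{eq:condS}) holds as well, all perturbations produced by compactly supported
sources decay.

For $N$ free scalar fields of mass $m>0$ and curvature coupling $\xi$, the
spectral functions of Ref.~\cite{amm} give, for $s>4m^2$,
\begin{equation}
\frac{\dd\mu_T}{\dd s}=\gamma\left(1-\frac{4m^2}s\right)^{5/2}\;,\qquad
\frac{\dd\mu_S}{\dd s}=5\gamma\left(1-\frac{4m^2}s\right)^{1/2}
\left(1-6\xi+\frac{2m^2}s\right)^2\;,
\end{equation}
with $\gamma=NG_N/120\pi$. The substitution $y=4m^2/s$ yields
\begin{equation}
F(4m^2)=\frac1{4m^2}+\frac{2\gamma}5\;,\qquad
F'(4m^2)=-\frac1{16m^4}+\frac\gamma{6m^2}\;,\qquad
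\int\frac{\dd\mu_S}s\,\bigg|_{\xi=1/6}=\frac\gamma3\;.
\end{equation}
For $\gamma m^2\le3/8$ the infimum in (\ref{eq:condT}) is at threshold, and there
are no growing modes at all precisely when
\begin{equation}
\xi=\frac16\;,\qquad a_S\ge\frac\gamma3\;,\qquad
a_T\ge\frac1{4m^2}+\frac{2\gamma}5\;.
\end{equation}
Complete stability therefore comes with a spin two ghost of mass at most $2m$.
For light fields it requires a Weyl squared coupling far larger than those
contemplated in Ref.~\cite{amm}.

\section{Discussion}
\label{sec:5}

We have located the scale at which the linear response of flat space first becomes
abnormal, for arbitrary unitary matter. It lies above $X/4$ for every $X$ at which
the light states have small total weight and the derivative expansion is under
control. It never lies above $X_p$, and for one choice of couplings it equals
$X_p$. This shows that a sharp species bound does follow from the resummed
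propagator, a question left open in Ref.~\cite{chl}. The bound concerns the
validity of the semi-classical approximation. It says nothing about what replaces
that approximation.

Stability at low scales is a statement about the invariant $k^2$, and not about
spatial wavelength. A growing mode with large $|z_j|$ grows rapidly even at
$\vec k=0$. Appendix~\ref{app:B} shows that, apart from degenerate ghosts, the
retarded response is the sum of a decaying part and finitely many Klein-Gordon
fields of mass squared $-z_j$. If those fields are discarded as lying outside the
effective theory~\cite{simon,flanagan-wald}, no instability remains.

Our results disagree with the slow instability reported by Galanda
{\it et al.}~\cite{galanda}. The scalar equation of that work contains, besides
terms which vanish at $k^2=0$, a term $m^4/64\pi^2$ multiplying the scalar part of
the metric perturbation. Balanced against the Einstein term, it gives a tachyon at
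$k^2\simeq\kappa m^4/32\pi^2$. In our notation it is a contribution $B(0)\ne0$. A
constant times $P^{(S)}$ is not a contact term, since the projector is not a
polynomial in $k$. Nor can it come from the commutator of a massive field, which
has no support at $k^2=0$. It is excluded by eq.~(\ref{eq:ward}). This term appears
to be the origin of the disagreement. Under the assumptions of
Section~\ref{sec:2} there is no such mode.

The analysis is linear, is restricted to leading order in $1/N$, and treats
perturbations of the vacuum generated by sources of compact support. We have not
determined the late time behavior when a ghost is degenerate or sits at a
threshold, although the counting and the bounds include those cases. A ghost
which is harmless in the linear theory need not be so beyond it.

The factorization uses only a positive spectral measure on a half line and
polynomial contact terms. It would be of interest to apply it in anti-de Sitter
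space, where the spectrum is discrete, and in de Sitter space, where the spectral
decomposition and the condition for growth both take a different form.

\appendix

\section{Factorization of the Dispersion Functions}
\label{app:A}

A Stieltjes function is a function
\begin{equation}
W(z)=W^\infty+\int_{[0,\infty)}\frac{\dd\nu(s)}{s+z}
=\int_{[0,\infty]}\frac{s+w}{s+z}\,\dd\hat\nu(s)\;,
\label{eq:stieltjes}
\end{equation}
with $W^\infty\ge0$ and $\nu\ge0$, where $\hat\nu$ is a finite positive measure of
total weight $W(w)$. If $W\not\equiv0$, it is positive for $z>0$, it has no zeros
off the half line $z\le0$, and $1/(zW)$ is again a Stieltjes function~\cite{ssv}.

Consider a function of the form
\begin{equation}
\Phi(z)=E(z)+\int_{[0,\infty)}\frac{\dd\chi(s)}{s+z}
\left(\frac{w-z}{s+w}\right)^q\;,
\label{eq:Phi}
\end{equation}
where $q\ge1$, $E$ is a real polynomial of degree at most $q-1$, and $\chi\ne0$ is
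a positive measure with $\int\dd\chi/(s+w)^{q+1}<\infty$. The function $\Phi_S$ is
of this form, with $q=p$ and $\dd\chi=\delta(s)\dd s+\dd\mu_S$. So is $\Phi_T$,
with $q=p+1$ and $\dd\chi=s\,\dd\mu_T$, because
\begin{equation}
-zI_T(z)=\int\frac{s\,\dd\mu_T}{s+z}\left(\frac{w-z}{s+w}\right)^{p+1}
-w\,(w-z)^p\int\frac{\dd\mu_T}{(s+w)^{p+1}}\;.
\end{equation}
We show that $\Phi=QW$, where $W$ is a Stieltjes function and $Q$ is a real
polynomial of degree at most $q$ with $Q(-s)\ge0$ for $s\ge0$.

Suppose first that $\chi$ consists of finitely many weights $\chi_l$ at points
$s_l$. Then $\Phi(-s)$ is a polynomial of degree at most $q-1$ plus
$\sum_l\chi_l/(s_l-s)$. Let $u_1<u_2<\dots$ be the points of $s>0$ at which
$\Phi(-s)$ changes sign, whether by a zero or by a pole. Put $e_j=-1$ if the change
at $u_j$ is from positive to negative with increasing $s$, and $e_j=+1$ otherwise.
Put $e_0=-1$ if $\Phi(-s)<0$ for small $s>0$, and $e_0=0$ otherwise. Define
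\begin{equation}
W(z)=z^{e_0}\prod_{j\ge1}(z+u_j)^{e_j}\;.
\end{equation}
The poles and zeros of $W$ are simple and alternate along $z\le0$, beginning with
a pole. Its residues are therefore positive and it is a Stieltjes function. At
each $s_l>0$ the function $\Phi(-s)$ passes from $+\infty$ to $-\infty$, and if
some $s_l=0$ then $e_0=-1$. So every pole of $\Phi$ is a pole of $W$. A change from
negative to positive cannot occur at a pole, so every zero of $W$ is a zero of
$\Phi$. Hence $Q=\Phi/W$ is a polynomial. By construction $W(-s)$ has the sign of
$\Phi(-s)$, so $Q(-s)\ge0$. At large $z$ we have $\Phi=O(z^{q-1})$ and
$1/W=O(z)$, so the degree of $Q$ is at most $q$.

For general $\chi$, approximate the finite measure $\dd\chi/(s+w)^{q+1}$ by finitely
supported measures, in the sense that the integrals of bounded continuous
functions converge. The corresponding functions $\Phi_L$ tend to $\Phi$ off the
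half line. Write $\Phi_L=Q_LW_L$, and rescale the factors so that $W_L(w)=1$. The
measures $\hat\nu_L$ are probability measures on the compact interval
$[0,\infty]$, and a subsequence converges. Along it $W_L$ tends to a Stieltjes
function $W$ with $W(w)=1$. The polynomials $Q_L=\Phi_L/W_L$ then converge at every
$z>0$. Since their degrees are at most $q$, they converge to a polynomial $Q$ of
degree at most $q$, with $Q(-s)\ge0$ and $\Phi=QW$. The Stieltjes inversion formula
applied to this identity gives
\begin{equation}
\dd\chi=Q(-s)\,\dd\nu\;,
\label{eq:inv}
\end{equation}
and in particular $\nu\ne0$.

Next we show that $Q(0)>0$. As $x\to0^+$ the product $xW(x)$ remains bounded. In
the scalar sector $x\Phi_S(x)\to1$, so $Q(0)\ne0$. In the tensor sector
$\Phi_T(x)\to1$. A multiple zero of $Q$ at the origin would give $\Phi_T\to0$. A
simple zero would have $Q'(0)<0$, since $Q(-s)\ge0$, and would make $\Phi_T$
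negative for small $x>0$. Both are impossible. We may therefore rescale so that
$Q(0)=1$, which gives (\ref{eq:fact}) and (\ref{eq:meas}).

It remains to identify the zeros of $Q$. Off the half line $W$ is analytic and
non-zero, so there $Q$ and $\Phi$ have the same zeros with the same
multiplicities. A zero of $Q$ at $-s_g<0$ has even order, with $Q''(-s_g)\ge0$. By
dominated convergence $iyW(-s_g+iy)\to\nu(\{s_g\})$ as $y\to0^+$. Therefore
\begin{equation}
\frac{\Phi(-s_g+iy)}{iy}\to\frac12\,Q''(-s_g)\,\nu(\{s_g\})\ge0\;,
\end{equation}
and $-s_g$ is a ghost. If it is an isolated simple zero of $\Phi$, the order of $Q$
is exactly two, since the poles of $W$ are simple. Conversely, suppose that
$Q(-s_g)>0$. The quantity
\begin{equation}
\re\frac{W(-s_g+iy)}{iy}=-\int\frac{\dd\nu(s)}{(s-s_g)^2+y^2}
\end{equation}
is negative and decreases as $y$ decreases. The limit in (\ref{eq:ghost}) thus
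either fails to exist or has negative real part, and $-s_g$ is not a ghost. This
completes the proof of the statement in Section~\ref{sec:3}.

We now extend it to the case in which $E$ is a real entire function. Let $E_L$ be
its Taylor polynomial of degree $L\ge q$, and $\Phi_L$ the function (\ref{eq:Phi})
with $E$ replaced by $E_L$. After further subtractions $\Phi_L$ has the form
already treated, with $q$ replaced by $L+1$. So $\Phi_L=Q_LW_L$ with $W_L(w)=1$, and
as before we may assume that $W_L\to W$. By (\ref{eq:stieltjes}) any Stieltjes
function $V$ obeys
\begin{equation}
|V(z)|\le V(w)\left(1+\frac{|z-w|}{|\im z|}\right)\;.
\end{equation}
Apply this to $1/(zW_L)$ and to the integral in (\ref{eq:Phi}). On the circle
$|z|=R\ge w$ it gives
\begin{equation}
|Q_L(z)|\le\frac{c\,R^3\,(M_L(R)+R^q)}{|\im z|^2}\;,\qquad
M_L(R)=\max_{|z|=R}|E_L|\;,
\end{equation}
with $c$ independent of $L$ and $R$. On this circle $|z^2-R^2|=2R|\im z|$. The
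maximum principle applied to $(z^2-R^2)^2Q_L$ then yields
\begin{equation}
|Q_L(z)|\le\frac{4c\,R^5\,(M_L(R)+R^q)}{(R^2-|z|^2)^2}\qquad(|z|<R)\;.
\end{equation}
By Montel's theorem a subsequence converges to an entire function $Q$, with
$\Phi=QW$ and $Q(-s)\ge0$. Letting $L\to\infty$ and taking $R=|z|+w$ shows that the
exponential type of $Q$ does not exceed that of $E$. Eq.~(\ref{eq:inv}), the
normalization at the origin and the identification of the zeros follow as above.
For $Q=e^{-\ell^2z}$ the function (\ref{eq:aconv}) is entire, since the bracket
still vanishes at $z=-s$, and the same use of the maximum principle shows that its
type is at most $\ell^2$.

\section{Retarded Solutions of the Linear Response Equation}
\label{app:B}

The function $V_i=1/(zW_i)$ is a Stieltjes function. In the tensor sector
$Q_TD_T=V_T$. In the scalar sector $Q_SD_S=V_S/z$, and $V_S(0^+)=1$, so that
$V_S/z=1/z-\int\dd\nu'(s)/[s(s+z)]$, where $\nu'$ is the measure of $V_S$ and
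$\int\dd\nu'/s\le1$. Dropping the index $i$, we have in both cases
\begin{equation}
Q(z)\,D(z)=c_0+\int_{[0,\infty)}\frac{\dd\sigma_0(s)}{s+z}\;,\qquad
\int\frac{|\dd\sigma_0|}{s+w}<\infty\;,
\label{eq:QD}
\end{equation}
with a real measure $\sigma_0$. Each factor $1/(s+z)$ or $1/(z-z_j)$ represents the
retarded Green function of a Klein-Gordon operator, of real or complex mass. For a
smooth source of compact support the solution (\ref{eq:sol}) therefore exists, and
vanishes outside the causal future of the source. (Convergence of the integral
over $s$ follows from eq.~(\ref{eq:us}) below.)

Assume that every ghost is an isolated simple zero. Then $QD$ is analytic near each
ghost, and $\sigma_0$ vanishes there. Insert in (\ref{eq:QD}) the identity
\begin{equation}
\frac1{Q(z)(s+z)}=\frac1{Q(-s)(s+z)}
+\frac1{Q(z)}\,\frac{Q(-s)-Q(z)}{Q(-s)(s+z)}\;.
\end{equation}
The last factor is a polynomial in $z$ whose coefficients are $O(1/(s+w))$ on the
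support of $\sigma_0$. It follows that
\begin{equation}
D(z)=\int_{[0,\infty)}\frac{\dd\sigma(s)}{s+z}+\frac{Y(z)}{Q(z)}\;,\qquad
\dd\sigma=\frac{\dd\sigma_0}{Q(-s)}\;,\qquad
\int\frac{|\dd\sigma|}{s+w}<\infty\;,
\label{eq:decomp}
\end{equation}
where $Y$ is a polynomial of degree at most $K$. The term $Y/Q$ is a constant plus
the principal parts of $D$ at the abnormal zeros.

For $f$ smooth and of compact support, let $U_s[f]$ be the retarded solution of
$(-\Box+s)U=f$. In terms of spatial Fourier transforms, with
$\omega^2=|\vec k|^2+s$,
\begin{equation}
\tilde U_s(t,\vec k)=\int_{-\infty}^t\dd t'\,
\frac{\sin\omega(t-t')}{\omega}\,\tilde f(t',\vec k)\;,\qquad
|U_s[f]|\le\int\frac{\dd^{n-1}k}{(2\pi)^{n-1}|\vec k|}\int\dd t'\,
|\tilde f(t',\vec k)|\;.
\end{equation}
The bound is finite and independent of $s\ge0$. Combining it with
$sU_s[f]=f+U_s[\Box f]$ gives
\begin{equation}
\sup|U_s[f]|\le\frac{c_f}{s+w}\;.
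\label{eq:us}
\end{equation}
For each $s\ge0$, solutions of the wave or Klein-Gordon equation with smooth
compactly supported data tend to zero uniformly in $\vec x$ as
$t\to\infty$~\cite{hormander}. By dominated convergence, the contribution of the
integral in (\ref{eq:decomp}) is bounded and tends to zero uniformly. The same
holds for all its derivatives, since they are obtained by differentiating $f$. A
simple ghost contributes a multiple of $U_{s_g}[f]$, and the constant contributes
a multiple of $f$. If there are no growing modes, the perturbation (\ref{eq:sol})
and its curvature are therefore bounded and decay.

Conversely, let $z_j$ be a growing mode, and let $\lambda_j=z_j^{1/2}$ with
$\re\lambda_j>0$. No assumption on the ghosts is needed here. For any field $f$
write $\hat f(\lambda)=\int\dd^nx\,e^{-\lambda t}f$, and choose $f$ real, smooth and
of compact support with $\hat f(\lambda_j)\ne0$. In the tensor case take the
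conserved source whose only independent non-zero components are
\begin{equation}
\tau_{12}=\partial_t^2f\;,\qquad\tau_{01}=\partial_t\partial_2f\;,\qquad
\tau_{02}=\partial_t\partial_1f\;,\qquad\tau_{00}=2\,\partial_1\partial_2f\;.
\end{equation}
In the scalar case take $\tau_{ab}=(\eta_{ab}\Box-\partial_a\partial_b)f$. For large
$\re\lambda$, eq.~(\ref{eq:sol}) gives in the two cases
\begin{equation}
\widehat{\delta R}_{0102}=-\frac{\kappa\,\lambda^2\hat f(\lambda)}{d_T(\lambda^2)}\;,
\qquad
\widehat{\delta R}=\frac{2(n-1)}{n-2}\,
\frac{\kappa\,\lambda^2\hat f(\lambda)}{d_S(\lambda^2)}\;.
\end{equation}
The linearized Riemann tensor is gauge invariant about flat space, and its support
at time $t$ has volume $O(t^{n-1})$. If it were $O(e^{\lambda_0t})$ uniformly in
$\vec x$, with $0\le\lambda_0<\re\lambda_j$, these transforms would be analytic for
$\re\lambda>\lambda_0$. But the relevant one has a pole at $\lambda_j$. The curvature
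thus exceeds every such exponential bound, and the stability criterion is
violated.

\end{document}
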